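# Identifiability in higher secant varieties to spinor varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion, sharp for every $r$, for a spinor to lie on the span of a unique subscheme of length $r$ of the spinor variety $\mathbb S$. In particular, a sum of $r$ pure spinors at pairwise Hamming distance at least $2r-1$ is identifiable, has border rank $r$, and is a smooth point of $\sigma_r(\mathbb S)$. The criterion applies to arbitrary non-reduced schemes, so it includes tangential-identifiability. For schemes of length three we obtain a necessary and sufficient condition, and we determine which spinors of rank three are singular in $\sigma_3(\mathbb S)$.

## Introduction

Let $E=\mathbb C^N$ and let $\mathbb S=\mathbb S_N^+\subset\mathbb P(\bigwedge^{ev}E)$ be the spinor variety. Its points, the pure spinors $[a]$, correspond to one family of maximal isotropic subspaces $H_a\subset V=E\oplus E^\vee$. The *rank* of a spinor $q$ is the least number of pure spinors with sum $q$, and $q$ is *identifiable* if these summands are unique. The secant variety $\sigma_r(\mathbb S)$ is the closure of the set of points of rank at most $r$. To treat secant and tangent spaces together, we say that a finite scheme $Z\subset\mathbb S$ *minimally spans* $[q]$ if $[q]$ lies in the span $\langle Z\rangle$ but in the span of no proper subscheme.

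Galgano [Gal23] solved the case of length two. A point minimally spanned by two pure spinors at Hamming distance $l\ge2$, or by a tangent vector of rank $2l$, determines this scheme exactly when $l\ge3$. The analogue for Grassmannians is in [GS22]. In [Gal24] the result is extended to all cominuscule varieties, and the singular locus of $\sigma_2$ is determined.

For $r\ge3$, the identifiability results on spinor varieties known to us concern general points. Angelini [Ang11] studied the dimensions of the secant varieties, and the theorem of Taveira Blomenhofer and Casarotti [BC23] gives generic identifiability in a large range of ranks. For a *given* tensor one has Kruskal's criterion [Kru77] and its strengthening by Lovitz and Petrov [LP21]. Taveira Blomenhofer and Lovitz [BL26] recently proved a Kruskal theorem for skew-symmetric tensors, and showed that Kruskal tensors have border rank equal to their rank. These criteria are stated in terms of the factors of the summands, and do not cover sums of arbitrary pure spinors.

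Our criterion uses the *width* of a finite scheme $Y\subset\mathbb S$:
$$w(Y):=N-\dim H_Y,\qquad H_Y:=\{v\in V\mid v\cdot\langle Y\rangle=0\}.$$
If $Y$ is reduced, then $H_Y=\bigcap_{[a]\in Y}H_a$. Two points at Hamming distance $l$ have width $2l$, and so does a tangent vector of rank $2l$.

**Definition.** Let $Z=Z_1\sqcup\dots\sqcup Z_h\subset\mathbb S$, where $Z_i$ has length $r_i$ and is supported at $[a_i]$. We call $Z$ *wide* if:

- **(W1)** $w(\{[a_i]\mid i\in I\})\ge4\sum_{i\in I}r_i-3$ for every $I\subset\{1,\dots,h\}$ with $|I|\ge2$;
- **(W2)** for every $i$, every nonzero tangent vector to $Z_i$ has rank at least $4r_i-3$.

A scheme of length $r$ is wide as soon as all its Hamming distances are at least $2r-1$ and all its nonzero tangent vectors have rank at least $2(2r-1)$. The definition asks much less: for a pair of reduced points it only requires distance $3$, whatever $r$ is. The next statement collects Theorem 4.1, Proposition 4.2 and Theorem 6.1.

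**Main Theorem.** *Let $Z\subset\mathbb S$ be a wide scheme of length $r$ which minimally spans $[q]$.*

1. *$Z$ is the only subscheme of $\mathbb S$ of length at most $r$ whose span contains $[q]$.*
2. *If $[q]$ is a limit of points $[q_t]\in\langle Z_t\rangle$, where the schemes $Z_t\subset\mathbb S$ have length at most $r$, then the flat limit of $Z_t$ is $Z$. In particular $[q]\notin\sigma_{r-1}(\mathbb S)$.*
3. *If $Z$ is a local complete intersection, then $[q]$ is a smooth point of $\sigma_r(\mathbb S)$.*

*For every $(r_1,\dots,r_h)$ with sum $r\ge2$ and every $N\ge4r-4$, statement 1 fails if the bound $4r-3$ is lowered by one.*

The case $r=2$ gives the uniqueness statements of [Gal23]. In the next case the answer is complete.

**Theorem** (Theorems 5.3 and 6.2). *Let a scheme $Z\subset\mathbb S$ of length three minimally span $[q]$. Then no other subscheme of length at most three spans $[q]$ if and only if $w(Z)\ge9$ and all length-two subschemes of $Z$ have width at least $6$. For $N\ge9$, a spinor of rank three is smooth in $\sigma_3(\mathbb S)$ if and only if it is identifiable.*

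One might expect the single condition "$w(Y)\ge4|Y|-3$ for all $Y\subset Z$ of length $|Y|\ge2$" to be sufficient in general. By the above, it is sufficient for reduced schemes and in length at most three. We show that it is not sufficient for arbitrary schemes, even with any other constant in place of $4$ (Proposition 4.3). We do not know whether it suffices for all curvilinear schemes.

The main tool is a splitting theorem for linear relations among pure spinors (Theorem 3.3). It is the counterpart of the splitting theorem of [LP21] for product tensors and of [BP22, Theorem 2.5] for Grassmannians. The passage from splitting to uniqueness follows the strategy of [LP21]. Our proof uses a stabilizer algebra, as in the linear Kneser theorem [HLX02], and a linear version of Hajnal's lemma on maximum cliques [Haj65].

Section 1 contains the preliminaries. Section 2 studies projections defined by Clifford multiplication, and Section 3 applies them to linear relations. Section 4 treats identifiability for every $r$, Section 5 the case $r=3$, and Section 6 the singular locus.

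## Notation

We work over $\mathbb C$, and $N$ may have either parity. Unless otherwise stated, algebras are commutative and finite-dimensional. We write $U_A:=U\otimes A$ and extend linear maps $A$-linearly. A finite scheme $Y$ has algebra $\mathcal O_Y$ and length $|Y|$. A function is *constant on $Y$* if its restriction lies in $\mathbb C\subset\mathcal O_Y$.

## 1. Preliminaries

**Spinors.** The space $V$ carries the form $(e+f,e'+f')=f(e')+f'(e)$. It acts on $\Delta:=\bigwedge E$ by wedge products and contractions, with $uv+vu=(u,v)$. The elements $uv-vu$ span the Lie algebra of $\mathrm{Spin}(V)$, and $\bigwedge^{ev}E$ is an irreducible module. The variety $\mathbb S$ has dimension $\binom N2$ and is cut out by quadrics.

The map $\omega\mapsto[\exp\omega]$, for $\omega\in\bigwedge^2E$, is a chart around $[1]$, and $H_1=E^\vee$. Thus tangent vectors at $[a]$ are skew forms on $H_a$, which defines their rank. We use the following standard facts [Che54].

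- **(F1)** The spinors killed by a maximal isotropic subspace form a line. If $y_1,\dots,y_m$ is a basis of an isotropic subspace $W$, the kernel of $y_1\cdots y_m$ on $\Delta$ is $W\Delta$.
- **(F2)** Let $I\subset V$ be isotropic. A general maximal isotropic subspace $F$ in either family has $\dim(F\cap I)\le1$, and $F\cap I=0$ if $\dim I<N$.
- **(F3)** If $I$ is isotropic of dimension $N-k<N$, then $\{[a]\in\mathbb S\mid H_a\supset I\}$ is a spinor variety $\mathbb S_k$ in its half-spin embedding. The variety $\mathbb S_4$ is a quadric in $\mathbb P^7$.

**Finite schemes.** A morphism $\operatorname{Spec}A\to\mathbb S$ is given by an element $a\in(\bigwedge^{ev}E)_A$, unique up to a unit, which we call an *$A$-point*. The universal bundle pulls back to a direct summand $H_a\subset V_A$ with $H_a^\perp=H_a$ and $H_a\cdot a=0$. We write $H_z$ for its fibre at a point $z$. The width of a subscheme of $\operatorname{Spec}A$ means the width of its image.

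Each $\phi\in A^\vee$ gives a spinor $\phi(a)$. If $A=\mathcal O_Z$, these spinors form the cone over $\langle Z\rangle$. We call $\phi$ *non-degenerate* if the pairing $\phi(xy)$ is perfect, that is, if $\ker\phi$ contains no nonzero ideal. In general, the largest ideal in $\ker\phi$ defines a subscheme, the *carrier* of $\phi$, on which $\phi$ is non-degenerate. If $Z$ minimally spans $[q]$, then every $\phi$ with $\phi(a)=q$ is non-degenerate, so $Z$ is Gorenstein.

**Abstract secant varieties.** Consider the pairs $(Z,[q])$ with $Z\subset\mathbb S$ smoothable and linearly independent of length $r$, and $[q]\in\langle Z\rangle$. They form a $\mathbb P^{r-1}$-bundle over an irreducible base. Let $Ab\sigma_r$ be its closure in $\mathrm{Hilb}_r(\mathbb S)\times\mathbb P(\bigwedge^{ev}E)$, with the reduced structure. When it is nonempty, the projection $\pi:Ab\sigma_r\to\sigma_r(\mathbb S)$ is proper and surjective.

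We also need a classical fact on families of matrices.

**Lemma 1.1.** *Let $\Phi_x$ be a regular family of linear maps, parametrized by a smooth irreducible variety, with maximal rank at $x_0$. Then every first derivative of $\Phi_x$ at $x_0$ maps $\ker\Phi_{x_0}$ into $\operatorname{Im}\Phi_{x_0}$.*

*Proof.* The kernels form a vector bundle near $x_0$. Extend a vector of $\ker\Phi_{x_0}$ to a local section $u_x$ and differentiate $\Phi_x(u_x)=0$. ∎

## 2. Clifford projections

In this section we fix an algebra $A\ne0$, an $A$-point $a$, and a nilpotent element $t\in A$. We put $R:=\mathbb C[t]\subset A$. The element $t$ will be used for limits of schemes; for exact decompositions one takes $t=0$.

Let $s_0\in\Delta^\vee$ be the coefficient of $e_1$, where $(e_i)$ and $(f_i)$ are dual bases of $E$ and $E^\vee$. It vanishes on $F_0\Delta$, where $F_0=\langle f_1,e_2,\dots,e_N\rangle$. Let $s$ be a **general** element of the $\mathrm{Spin}(V)$-orbit of $s_0$. Let $F$ be the corresponding maximal isotropic subspace, so that $s(F\Delta)=0$. Define $\ell\in V_A$ by
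$$(\ell,v)=s(va)\qquad\text{for all }v\in V_A.$$
Since $\ell$ is orthogonal to $F_A$ and to $H_a$, it lies in $F_A\cap H_a$.

For the pair $(s_0,1)$ one finds $\ell=f_1$ and $F_0\cap H_1=\mathbb Cf_1$. By homogeneity and the generality of $s$, at every point $z\in\operatorname{Spec}A$ we therefore have $\ell(z)\ne0$ and $F\cap H_z=\mathbb C\ell(z)$. Nakayama's lemma gives
$$\ell^\perp=F_A+H_a.\tag{2.1}$$

Consider the $R$-linear map $\Phi_s:V_R\to A$, $u\mapsto s(ua)$, and set
$$K:=\ker\Phi_s,\qquad M:=\operatorname{Im}\Phi_s,\qquad m:=\dim M/tM,\qquad B:=\{b\in A\mid bM\subset M\}.$$
Then $B$ is a subalgebra containing $t$. The space $M$ contains a unit, because $\ell$ vanishes nowhere.

The image of $K$ in $V=V_R/tV_R$ has codimension $m$ and contains $F$. We write it as $W^\perp$, so that
$$W\subset F,\qquad\dim W=m,\qquad(\ell\bmod t)\in W\otimes A/tA.$$

**Lemma 2.1.** *Let $u,u'\in K$, and write $u=u_F+u_H$ according to (2.1). Then $(u',u_F)\in B$.*

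*Proof.* Apply Lemma 1.1 to $\Phi_s$, varying $s$ in its orbit. It gives $s((xy-yx)ua)\in M$ for $x,y\in V$. As $s(ua)=0$, we get $s(xyua)\in M$. By $R$-linearity this holds for all $x,y\in V_R$.

For $v\in V_R$ the Clifford relations give
$$vu'u_F=(u',u_F)v-(v,u_F)u'+u_Fvu'.$$
We have $u_Ha=0$, $s(u'a)=0$ and $s(F\Delta)=0$. Hence
$$(u',u_F)\,s(va)=s(vu'ua)\in M.\qquad∎$$

**Proposition 2.2.** *Let $Y\subset\operatorname{Spec}A$ be a nonempty subscheme on which all elements of $B$ are constant. Then there are a maximal isotropic subspace $L\subset V$ containing $W$ and a direct summand $P\subset L\otimes\mathcal O_Y$ of corank $m-1$ such that $P\cdot a|_Y=0$.*

*Proof.* The nilpotent element $t\in B$ vanishes on $Y$, so $\ell|_Y\in W\otimes\mathcal O_Y$. Fix $z\in Y$ and put $L:=W+(H_z\cap W^\perp)$, which is maximal isotropic.

Let $u\in H_z\cap W^\perp$. Lift it to $K$ and write the lift as $u_F+u_H$. Then $u_F(z)\in F\cap H_z=\mathbb C\ell(z)\subset W$. So for each $u'\in K$ the function $(u',u_F)$ vanishes at $z$. It is constant on $Y$ by Lemma 2.1, hence zero on $Y$. This means that $u_F|_Y\in W\otimes\mathcal O_Y$.

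Thus $u-u_F|_Y$ lies in $L\otimes\mathcal O_Y$, is congruent to $u$ modulo $W$, and kills $a|_Y$. Let $u$ run through $N-m$ vectors giving a basis of $L/W$. The resulting elements, together with $\ell|_Y$, are independent at every point of $Y$. We take $P$ to be their span. ∎

**Proposition 2.3.** *Let $Y$ be as in Proposition 2.2. If $Y$ is reduced or has length two, then $w(Y)\le2m-2$.*

*Proof.* Suppose first that $\mathcal O_Y=\mathbb C[\varepsilon]/(\varepsilon^2)$. After a change of coordinates and rescaling, $a|_Y=1+\varepsilon\omega$ with $\omega\in\bigwedge^2E$, and $w(Y)=\operatorname{rk}\omega$. Let $u,u'$ lie in the fibre of $P$, and lift $u$ to $u+\varepsilon u_1\in P$. Then $u\cdot\omega=-u_1\cdot1$. Since $u',u_1\in L$ anticommute, $u'u\cdot\omega=u_1u'\cdot1=0$. So $\omega$ vanishes on a subspace of $E^\vee$ of codimension $m-1$, and $\operatorname{rk}\omega\le2m-2$.

Now let $Y=\{z_1,\dots,z_h\}$ be reduced. We adapt the exchange argument of [Haj65]. Let $P_j\subset H_{z_j}\cap L$ be the fibres of $P$. They have dimension $p:=N-m+1$. Put
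$$I_j:=\bigcap_{i\le j}H_{z_i},\qquad D_j:=\bigcap_{i\le j}P_i,\qquad U_j:=\sum_{i\le j}P_i.$$
For $j\ge2$ consider $J:=D_{j-1}+(U_{j-1}\cap P_j)\subset L$. Since $U_{j-1}\subset I_{j-1}^\perp$, we have
$$J\subset I_{j-1}+(I_{j-1}^\perp\cap H_{z_j}).$$
The right-hand side is one of finitely many isotropic subspaces which do not depend on $s$. By (F2) it meets $F$ in dimension at most one. Hence $\dim(J\cap W)\le1$. As $J$ and $W$ both lie in $L$, we get $\dim J\le p$.

On the other hand $D_{j-1}\subset U_{j-1}$, so
$$\dim J=\dim D_{j-1}+(\dim U_{j-1}+p-\dim U_j)-\dim D_j.$$
Therefore $\dim D_j+\dim U_j$ is non-decreasing in $j$. It equals $2p$ for $j=1$, and $\dim U_h\le N$. Thus $\dim I_h\ge\dim D_h\ge2p-N=N-(2m-2)$. ∎

**Lemma 2.4.** *Let $Y\subset\mathbb S$ be a fixed scheme of length two. For general $s$, the functions $s(va)$, $v\in V$, span $\mathcal O_Y$.*

*Proof.* Otherwise $\ell|_Y$ is a unit times a nonzero constant vector, and this vector lies in $F\cap H_Y$. Since $\dim H_Y\le N-2$, this contradicts (F2). ∎

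## 3. Linear relations among pure spinors

**Definition 3.1.** A *relation* consists of $(A,t,a)$ as in Section 2 and a non-degenerate $\phi\in A^\vee$ such that
$$\phi(t^ja)=0\qquad\text{for all }j\ge0.$$
Its *order* is $n:=\dim A/tA$. It *contains* $Z\subset\mathbb S$ if $a$ maps a closed subscheme of $\operatorname{Spec}A/tA$ isomorphically onto $Z$. It is *decomposable* if there is an idempotent $e\ne0,1$ with $\phi(et^ja)=0$ for all $j\ge0$.

For $A=\mathbb C^n$, a relation is an identity $\sum c_ia_i=0$ among pure spinors with all $c_i\ne0$. A decomposable relation induces relations on $eA$ and $(1-e)A$. Hence every relation is a product of indecomposable ones, and the orders add up. For any relation we have $\phi(M)=0$.

**Lemma 3.2.** *For a relation of order $n$, let $\bar B$ be the image of $B$ in $A/tA$. Then $m\le n-\dim\bar B\le n-1$. If the relation is indecomposable, then $\phi(eM)\ne0$ for every idempotent $e\ne0,1$.*

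*Proof.* The kernel of $t$ on $M$ has dimension $m$. Under the perfect pairing $\phi(xy)$ it is orthogonal to $tA$. It is also orthogonal to $B$, because $\phi(BM)=0$. Thus $m\le\dim A/(B+tA)=n-\dim\bar B$.

By irreducibility, the linear forms $s(v\,\cdot)$ span $(\bigwedge^{ev}E)^\vee$ as $s$ and $v$ vary. If the relation is indecomposable, some spinor $\phi(et^ja)$ is nonzero, so $\phi(eM)\ne0$ for general $s$. There are only finitely many idempotents. ∎

**Theorem 3.3** (Splitting theorem). *The set of pure spinors supporting an indecomposable relation of order $n$ has width at most $2n-4$.*

*Proof.* By Lemma 3.2, $B$ has no idempotents other than $0$ and $1$. So $B$ is local, and its elements are constant on $(\operatorname{Spec}A)_{red}$. Apply Proposition 2.3, with $m\le n-1$. ∎

Theorem 3.3 only sees the support. The next lemma controls the scheme structure.

**Lemma 3.4.** *Let $Z\subset\mathbb S$ be a wide scheme of length $r$ supported at one point $z$.*

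1. *In the setting of Section 2, suppose that $a$ identifies a subscheme of $\operatorname{Spec}A/tA$ with $Z$, and that $m\le2r-1$. Then $B$ and $M$ surject onto $\mathcal O_Z$.*
2. *Let $Z\subset Z^+\subset\mathbb S$ with $|Z^+|=r+1$. For $A=\mathcal O_{Z^+}$ and $t=0$, one has $m=r+1$.*

*Proof.* We use that a subalgebra which separates points and tangent vectors is the whole algebra.

(1) If $B\to\mathcal O_Z$ is not onto, then $B$ is constant on some $Y\subset Z$ of length two. Proposition 2.3 gives $w(Y)\le4r-4$, against (W2). So $B$ surjects. So does $M$, which contains $\mu B$ for a unit $\mu$.

(2) Suppose that $m\le r$ for general $s$. By (1) we have $\dim B\ge r$, hence $M=\mu B$ and $B\ne A$. So $B$ is constant on some $Y_s\subset Z^+$ of length two, and $w(Y_s)\le2r-2$. Moreover $M$ does not span $\mathcal O_{Y_s}$. By Lemma 2.4, the scheme $Y_s$ takes infinitely many values as $s$ varies.

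Consequently $T_zZ^+$ contains two independent vectors of rank at most $2r-2$. Since $T_zZ$ has codimension at most one in $T_zZ^+$, some nonzero combination of them lies in $T_zZ$. It has rank at most $4r-4$, against (W2). ∎

**Theorem 3.5.** *If a relation of order $n$ contains a wide scheme $Z$ of length $r$, then $n\ge2r$. If $n=2r$, the morphism $\operatorname{Spec}A/tA\to\mathbb S$ factors through $Z$.*

*Proof.* Subschemes of wide schemes are wide, and $n$ and $r$ are additive over the factors of a relation. So we may assume that the relation is indecomposable. If $Z$ is empty, then $n>0=2r$. If $Z$ has at least two points, then (W1) and Theorem 3.3 give $4r-3\le2n-4$, so $n>2r$.

Suppose that $Z$ is supported at one point and $n\le2r$. Then $m\le2r-1$, so Lemma 3.4(1) applies. Together with Lemma 3.2 it gives $r\le m\le n-r$. Hence $n=2r$ and $m=r$.

If the scheme-theoretic image of $\operatorname{Spec}A/tA$ were larger than $Z$, it would contain a scheme $Z^+\supset Z$ of length $r+1$. For general $s$, the forms $s(v\,\cdot)$ with $v\in W^\perp$ vanish on $Z^+$. As $W^\perp$ has codimension $r$ in $V$, this contradicts Lemma 3.4(2). ∎

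We say that a subscheme $\Gamma\subset\mathbb S$ *carries a relation* if there is a relation with $A=\mathcal O_\Gamma$, $t=0$ and $a$ the inclusion.

**Corollary 3.6.** *If $\Gamma$ carries a relation and $Y\subset\Gamma$ is wide, then $|\Gamma|>2|Y|$. In particular, wide schemes are linearly independent.*

*Proof.* Equality in Theorem 3.5 would force $\Gamma\subset Y$, which is absurd. If a wide scheme had a linear dependence, its carrier would be a wide scheme carrying a relation. ∎

## 4. Identifiability and tangential-identifiability in $\sigma_r(\mathbb S)$

**Theorem 4.1.** *Let $Z$ be a wide scheme of length $r$ which minimally spans $[q]$. Let $\mathcal Z\subset\mathbb S\times\operatorname{Spec}\mathbb C[[t]]$ be finite and flat of degree at most $r$. Suppose that $q_t\in\bigwedge^{ev}E\otimes\mathbb C[[t]]$ lies in the span of the generic fibre, and that $q_0=q$. Then the special fibre of $\mathcal Z$ is $Z$.*

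This is part 2 of the Main Theorem. Constant families give part 1.

*Proof.* Write $q=\phi_Z(a_Z)$ with $\phi_Z\in\mathcal O_Z^\vee$ non-degenerate. Write $\mathcal Z=\operatorname{Spec}C$, where $C$ is free over $\mathbb C[[t]]$, and let $b\in\bigwedge^{ev}E\otimes C$ give its map to $\mathbb S$. By hypothesis there is a $\mathbb C[[t]]$-linear map $\theta:C\to\mathbb C((t))$ with $\theta(b)=q_t$.

Let $\theta_0:C\to\mathbb C$ be the coefficient of $t^0$ in $\theta$. Then
$$\theta_0(b)=q,\qquad\theta_0(t^jb)=0\quad\text{for }j\ge1,$$
and $\theta_0$ kills $t^kC$ for $k$ large. So the quotient $\bar C$ of $C$ by the largest ideal in $\ker\theta_0$ is finite-dimensional.

Take $A=\mathcal O_Z\times\bar C$, with the nilpotent element $(0,t)$, the $A$-point $(a_Z,b)$ and the functional $(\phi_Z,-\theta_0)$. This is a relation containing $Z$, of order
$$r+\dim\bar C/t\bar C\ \le\ r+\dim C/tC\ \le\ 2r.$$
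By Theorem 3.5 both inequalities are equalities, and $\operatorname{Spec}\bar C/t\bar C=\operatorname{Spec}C/tC$ is contained in $Z$. It has length $r$, so it equals $Z$. ∎

**Sharpness.** The extremal examples come from binary forms.

**Proposition 4.2.** *Let $r=r_1+\dots+r_h\ge2$ and $N\ge4r-4$. There is a curvilinear scheme $Z$, with components of lengths $r_i$, all of whose subschemes of length at least two have width $4r-4$, and which minimally spans a point spanned by another scheme of length $r$.*

*Proof.* Let $\omega\in\bigwedge^2E$ have rank $4r-4$. The points $[\exp(x\omega)]$, $x\in\mathbb C$, lie on a rational normal curve of degree $2r-2$. They are all killed by $\ker\omega\subset E^\vee$, and every length-two subscheme of this affine curve has width $\operatorname{rk}\omega$. So every finite subscheme of length at least two has width $4r-4$.

Take a divisor $Z$ of the given type and a disjoint divisor $Z'$ of degree $r$. Their spans are two $(r-1)$-planes in $\mathbb P^{2r-2}$, so they meet in a point $[q]$. Divisors of degree at most $2r-1$ are linearly independent, hence no proper subscheme of $Z$ spans $[q]$. ∎

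Next we show that (W2) cannot be replaced by a bound depending linearly on the length of each subscheme. The example was suggested by Stanley's construction of Gorenstein algebras as trivial extensions [Sta78].

**Proposition 4.3.** *Let $h\ge2$ and $N=1+h+\binom{h+1}2$. There is a scheme $Z\subset\mathbb S$ with $w(Y)\ge\frac h2|Y|$ for all $Y\subset Z$ of length at least two, which minimally spans a point spanned by infinitely many schemes of length $|Z|$.*

*Proof.* Let $E=\langle e_0,\dots,e_h\rangle\oplus\operatorname{Sym}^2\mathbb C^h$, and let $u_{ij}=u_{ji}$ be the monomial basis of the second summand. Put
$$\omega_i=\sum_{j=1}^he_j\wedge u_{ij},\qquad\eta_i=e_0\wedge e_i,\qquad q=\sum_{i=1}^h\omega_i\wedge\omega_i\ne0.$$
Then $\eta_i\wedge\eta_i=0$ and $\sum_i\eta_i\wedge\omega_i=0$. Over the algebra $\mathbb C[x_1,\dots,x_h]/(x_ix_j,\ x_i^2-x_j^2\mid i\ne j)$ we get, for all $\lambda\in\mathbb C$,
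$$\exp\Big(\sum_ix_i(\omega_i+\lambda\eta_i)\Big)=1+\sum_ix_i(\omega_i+\lambda\eta_i)+\tfrac12x_1^2\,q.$$
This defines schemes $Z_\lambda$ of length $h+2$ with distinct tangent spaces. Each of them minimally spans $[q]$. Let $Z=Z_0$.

A proper subscheme $Y\subset Z$ of length $j+1\ge2$ spans $1$ and the forms $\sum c_i\omega_i$, where $c$ runs through a $j$-dimensional subspace $T\subset\mathbb C^h$. The smallest subspace of $E$ supporting these forms is $\langle e_1,\dots,e_h\rangle\oplus T\cdot\mathbb C^h$. Hence
$$w(Y)=h+jh-\tbinom j2\ge\tfrac h2(j+2).$$
The case $j=h$ also gives the bound for $Z$ itself. ∎

## 5. Identifiability in $\sigma_3(\mathbb S)$

For relations with few nilpotents, Theorem 3.3 extends from the support to the whole scheme. The last step below is a schematic version of the bound in [BP22, Theorem 2.5].

**Lemma 5.1.** *Let $\Gamma\subset\mathbb S$ be a curvilinear scheme of length $n$ carrying an indecomposable relation $\phi$, and put $A=\mathcal O_\Gamma$. Assume that $\dim\varepsilon A\le2$ whenever $\varepsilon^2=0$. Then $w(\Gamma)\le2n-4$.*

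*Proof.* Call a subspace $M'\subset\ker\phi$ *separating* if it surjects onto $\mathcal O_Y$ for all $Y\subset\Gamma$ with $|Y|\le2$, and $\phi(eM')\ne0$ for all idempotents $e\ne0,1$. These are finitely many conditions, since $\Gamma$ is curvilinear.

The stabilizer $\{b\mid bM'\subset M'\}$ of a separating subspace is $\mathbb C$. Indeed, it has no nontrivial idempotents. If it contained $\varepsilon\ne0$ with $\varepsilon^2=0$, then $\phi(\varepsilon\,\cdot)$ would be a nonzero functional on $A/\operatorname{Ann}(\varepsilon)$ killing $M'$. This is impossible, because that algebra has dimension at most two.

By Lemmas 2.4 and 3.2, $M$ is separating, so $B=\mathbb C$. Proposition 2.2 gives $L\supset W$ and a summand $P\subset L_A$ killing $a$, of corank $k=m-1$, where $1\le k\le n-2$.

The product $x_1\cdots x_j\,a$ is alternating in $x_i\in L_A$ and depends only on their classes modulo $P$. So it vanishes for $j=k+1$. By (F1),
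$$x_1\cdots x_k\,a=\delta(x_1,\dots,x_k)\,a_L,$$
where $a_L$ is a fixed nonzero spinor killed by $L$, and $\delta$ is an alternating form on $L_A/P\cong A^k$. Since $\phi(a)=0$, the values of $\delta$ on $L^k$ lie in $\ker\phi$.

The span of these values contains $M$. To see this, let $y_1,\dots,y_m$ be a basis of $W$. By (F1) we have $s=s'\circ(y_1\cdots y_m)$ for some $s'\in\Delta^\vee$. Moving $v\in V$ to the left gives
$$s(va)=s'(a_L)\sum_i\pm(y_i,v)\,\delta(y_1,\dots,\widehat{y_i},\dots,y_m).$$

Take general $x_1,\dots,x_{k-1}\in L$, and let $M'$ be the image of
$$\Psi:L\to A,\qquad x\mapsto\delta(x_1,\dots,x_{k-1},x).$$
We claim that $M'$ is separating. The conditions on idempotents and on single points hold by generality. Suppose that $M'$ does not span $\mathcal O_Y$ for some $Y$ of length two. Then the rational map $L^k\dashrightarrow\mathbb P(\mathcal O_Y)$ given by $\delta$ does not depend on its last variable. By skew-symmetry it is constant, which is impossible since $M$ spans $\mathcal O_Y$.

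In particular $M'$ contains a unit, so $x_1,\dots,x_{k-1}$ extend to a basis of $L_A/P$ on which $\delta$ is a unit. Each $x\in\ker\Psi$ therefore satisfies $x\equiv\sum_{i<k}b_ix_i\pmod P$ with $b_i\in A$. Apply Lemma 1.1 to $\Psi$, varying $x_i$ in a direction $y\in L$. It gives $-b_i\Psi(y)\in M'$. So $b_i$ stabilizes $M'$ and is a scalar.

Thus $\ker\Psi\subset\langle x_1,\dots,x_{k-1}\rangle+H_\Gamma$, and
$$w(\Gamma)\le\dim M'+k-1\le(n-1)+(n-3).\qquad∎$$

For a scheme $Z$ of length three, consider the condition
$$w(Z)\ge9,\qquad w(Y)\ge6\ \text{ for all }Y\subset Z\text{ of length two}.\tag{5.1}$$
For reduced $Z$ it says that $Z$ is wide.

**Lemma 5.2.** *Let $Z$ be curvilinear and linearly independent of length three, and let $[q]\in\langle Z\rangle$. If (5.1) fails, the fibre of $\pi:Ab\sigma_3\to\sigma_3(\mathbb S)$ has positive dimension at $(Z,[q])$.*

*Proof.* The points at which the fibre has positive dimension form a closed set.

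Suppose that $w(Z)\le8$. By (F3) we may assume $N\le8$. If $N\le7$, then $\dim Ab\sigma_3=3\binom N2+2>2^{N-1}-1$, and we are done. For $N=8$ we use the defectivity of $\sigma_3(\mathbb S_8)$ [Ang11]. Explicitly, a general triple is conjugate to $[1],[\exp\omega],[\omega^4]$ with $\omega$ of rank $8$, so it lies on a rational normal quartic. The triples on this curve, with a point in their span, form a $5$-dimensional variety mapping to $\mathbb P^4$. So general fibres have positive dimension, and hence all do.

Suppose instead that $Y\subset Z$ has length two and $w(Y)\le4$. Then $Y$ lies on a quadric $\mathbb S_4\subset\mathbb P^7$. The abstract secant variety of lines of this quadric has dimension $13$. So for each $[y]\in\langle Y\rangle$ we can move $Y$ while keeping $[y]$ in its span. The fibre therefore has positive dimension at every pair $(Y\sqcup\{[c]\},[y+c])$ with $Y\sqcup\{[c]\}$ independent. Placing $Z$ on a smooth curve and moving the point $Z-Y$ along it shows that $(Z,[q])$ is a limit of such pairs. ∎

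**Theorem 5.3.** *Let a scheme $Z\subset\mathbb S$ of length three minimally span $[q]$. Then $Z$ is the only subscheme of length at most three spanning $[q]$ if and only if (5.1) holds.*

*Proof.* Gorenstein schemes of length at most three are curvilinear. If $Z$ lies on a line, this line is contained in $\mathbb S$, and both properties fail. Otherwise (5.1) is necessary by Lemma 5.2.

Assume (5.1), and suppose that $Z'\ne Z$ minimally spans $[q]$, with $|Z'|\le3$. Let $\phi_Z$ and $\phi_{Z'}$ be functionals on $\mathcal O_{Z\cup Z'}$ representing $q$, with carriers $Z$ and $Z'$. Their difference $\phi$ is nonzero, and its carrier $\Gamma$ carries a relation. In particular $|\Gamma|\ge3$.

We claim that $|\Gamma\cap Z|\ge2$. For $g$ in the ideal of $Z'$, the functionals $\phi(g\,\cdot)=\phi_Z(g\,\cdot)$ factor through $\mathcal O_{\Gamma\cap Z}$. They form a space of dimension $3-|Z\cap Z'|$, which proves the claim if $|Z\cap Z'|\le1$. If $|Z\cap Z'|=2$, then $|Z\cup Z'|\le4$, and $|\Gamma\cap Z|\ge3+3-4=2$.

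The length-two subschemes of $Z$ are wide, so Corollary 3.6 gives $|\Gamma|\ge5$. Hence either $Z$ and $Z'$ are disjoint, or they meet in one reduced point and their union has length five. In both cases $\Gamma=Z\cup Z'$. They cannot both be non-reduced at a common point, because $\Gamma$ would then have a two-dimensional socle there.

So $\Gamma$ has at most two non-reduced components, each with algebra $\mathbb C[x]/(x^2)$ or $\mathbb C[x]/(x^3)$. Thus $\dim\varepsilon\mathcal O_\Gamma\le2$ whenever $\varepsilon^2=0$.

Finally, the relation is indecomposable. Otherwise it would have two factors of length three, and one of them would meet $Z$ in length at least two, against Corollary 3.6. Lemma 5.1 now gives $w(Z)\le w(\Gamma)\le8$, a contradiction. ∎

## 6. Results on the singular locus of $\sigma_r(\mathbb S)$

**Theorem 6.1.** *Let $Z$ be a smoothable wide scheme of length $r$ which minimally spans $[q]$. Then $\pi:Ab\sigma_r\to\sigma_r(\mathbb S)$ is an isomorphism over a neighbourhood of $[q]$. If $Z$ is a local complete intersection, then $\sigma_r(\mathbb S)$ is smooth at $[q]$.*

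*Proof.* By Corollary 3.6, the pair $(Z,[q])$ belongs to the open $\mathbb P^{r-1}$-bundle in $Ab\sigma_r$. Every point of $Ab\sigma_r$ is the limit of an arc in this bundle. So Theorem 4.1 shows that $(Z,[q])$ is the only point of $\pi^{-1}([q])$.

We show that this fibre is reduced. A tangent vector to it is a flat deformation $\tilde Z=\operatorname{Spec}A$ of $Z$ in $\mathbb S$ over $D=\mathbb C[\varepsilon]/(\varepsilon^2)$, such that $q=\theta(a)$ for a $D$-linear map $\theta:A\to D$. The pairing $\theta(xy)$ is perfect modulo $\varepsilon$, hence perfect over $D$. Therefore the coefficient $\phi$ of $\varepsilon$ in $\theta$ is non-degenerate, and $\phi(a)=0$.

With $t=0$, this is a relation of order $2r$ containing $Z$. By Theorem 3.5, $\tilde Z\subset Z\times\operatorname{Spec}D$. These two schemes have the same length, so they are equal and the tangent vector is zero.

A proper morphism whose fibre over a point is one reduced point is a closed immersion over a neighbourhood of that point. Since $\pi$ is surjective and its target is reduced, it is an isomorphism there. Finally, finite local complete intersections in a smooth variety are smoothable and are smooth points of the Hilbert scheme. ∎

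For rank three the converse holds. We use the argument applied to $\sigma_2(\mathbb S)$ in [Gal23, Lemma 8.1].

**Theorem 6.2.** *Let $N\ge9$, and let $q=a_1+a_2+a_3$ have rank three, with the $a_i$ pure. The following are equivalent:*

1. *the pairwise Hamming distances of the $[a_i]$ are at least $3$, and $\dim(H_{a_1}\cap H_{a_2}\cap H_{a_3})\le N-9$;*
2. *$q$ is identifiable;*
3. *$[q]$ is a smooth point of $\sigma_3(\mathbb S)$.*

*Proof.* Condition 1 says that $Z=\{[a_1],[a_2],[a_3]\}$ is wide, so it implies 2 and 3. Assume that it fails. By Lemma 5.2, the fibre of $\pi$ has positive dimension at $(Z,[q])$. The schemes near $Z$ are reduced, so $q$ is not identifiable.

Next we estimate the codimension of the triples which are not wide. Isotropic subspaces of dimension $j=N-k$ form a variety of dimension $2kj+\binom j2$. Containing a fixed one is a condition of codimension $kj+\binom j2$ on $\mathbb S$. So the $c$-tuples of width at most $k$ have codimension at least
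$$(c-2)kj+(c-1)\tbinom j2$$
in $\mathbb S^c$. For $N\ge9$ and $(c,k)=(2,4)$ or $(3,8)$, this is at least $8$.

The variety $Ab\sigma_3$ is smooth at $(Z,[q])$. By Theorem 6.1, near this point $\pi$ is a local isomorphism outside a subset of codimension at least two. If $\sigma_3(\mathbb S)$ were smooth at $[q]$, the Jacobian determinant of $\pi$ would vanish on no divisor near $(Z,[q])$, hence not at that point. This contradicts the positive dimension of the fibre. ∎
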